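\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{\bf The Optimal Local Li--Yau Inequality\\ on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a positive solution of the heat equation, defined only on a ball
$B(x,R)$ of an $RCD^*(0,N)$ space. We prove that
$|\nabla\log u|^2-\partial_t\log u$ at $(x,t)$ exceeds
$\max\{N/(2t),\,N|\nabla\log u|/R\}$ by at most $C_N/R^2$, and that the excess
is exponentially small in $R(R-2t|\nabla\log u|)_+/t$. The main term is optimal
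for all values of the parameters, and we determine the sharp exponential rate of
the excess for small time. A local Harnack inequality follows.
\end{abstract}

\section{Introduction}

Li and Yau \cite{LY} showed that positive solutions of the heat equation on a
complete $N$-manifold with non-negative Ricci curvature satisfy
\begin{equation}\label{global}
|\nabla\log u|^2-\partial_t\log u\le \frac N{2t}.
\end{equation}
The non-smooth counterparts of such manifolds are the $RCD^*(0,N)$ spaces
\cite{AGS,EKS}. For the heat flow on these spaces, \eqref{global} was proved by
Garofalo and Mondino \cite{GM} when the measure is finite, and by Jiang
\cite[Theorem 1.1]{J} in general, for initial data in $L^q$, $1\le q<\infty$.

Inequality \eqref{global} fails if $u$ is defined only on a ball of radius $R$.
The usual substitute is an estimate of the form
\begin{equation}\label{alpha}
|\nabla\log u|^2-\alpha\,\partial_t\log u\le
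\frac{N\alpha^2}{2t}+\frac{C_N\alpha^4}{(\alpha-1)R^2},\qquad \alpha>1,
\end{equation}
which also goes back to \cite{LY}. Zhang and Zhu \cite{ZZ} proved a version of
\eqref{alpha} on $RCD^*$ spaces, and thereby extended Jiang's theorem to all
positive solutions on the whole space. On manifolds, Q.~S.~Zhang
\cite[Theorem 2.2]{Z} showed that one may take $\alpha=1$ locally, at the price
of a lower order gradient term and unspecified dimensional constants. Further
local estimates were obtained by stochastic methods in \cite{AT,CW}. For
solutions on a Euclidean half-space that vanish on its boundary, Hung \cite{Hu}
obtained the bound $N/(2t)+1/x_N^2$.

We find the optimal form of the local inequality. Throughout, $(X,d,\mu)$ is an
$RCD^*(0,N)$ space with $N\in[1,\infty)$ and $\operatorname{supp}\mu=X$.

\begin{thm}[Local Li--Yau Inequality]\label{main}
There are $C,c>0$, depending only on $N$, with the following property. Let
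$\Omega\subset X$ be open, let $u$ be a positive solution of the heat equation
on $\Omega\times(0,T)$, and let $t\in(0,T)$. Then, for $\mu$-a.e.\ $x\in\Omega$
and every $R>0$ with $B(x,R)\subset\Omega$, we have at $(x,t)$
\begin{equation}\label{maineq}
|\nabla\log u|^2-\partial_t\log u\le
\max\Big\{\frac N{2t},\frac{Np}{R}\Big\}+\frac C{R^2}\,e^{-c\xi},
\end{equation}
where $p=|\nabla\log u|(x,t)$ and $\xi=R(R-2tp)_+/t$.
\end{thm}

No initial or boundary condition is imposed. Taking $\Omega=X$ and $R\to\infty$
recovers \cite[Theorem 1.1]{J}. To our knowledge, \eqref{maineq} is new for
Riemannian manifolds as well. The next result is a matching lower bound.

\begin{thm}[Optimality]\label{opt}
Suppose that Theorem \ref{main} holds on all $RCD^*(0,N)$ spaces with the
right-hand side of \eqref{maineq} replaced by a continuous function
$\Gamma(t,R,p)$. Then $\Gamma\ge\max\{N/(2t),Np/R\}$. If $N=1$ or $N\ge2$, then
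in fact
\[
\Gamma(t,R,p)\ge\max\Big\{\frac N{2t},\frac{Np}{R}\Big\}+\frac1{R^2}\,e^{-\xi}
\qquad\text{for all } t,R>0,\ p\ge0 .
\]
\end{thm}

We do not determine the best uniform constants $C,c$ in \eqref{maineq}. For
small time, however, the exponent in Theorem \ref{opt} is the correct one.

\begin{thm}\label{rate}
For $0\le\rho<R$ and $\epsilon>0$ there is $t_0=t_0(N,\rho,R,\epsilon)>0$ such
that, in the situation of Theorem \ref{main}, if $t\le t_0$ and $2tp\le\rho$,
then
\[
|\nabla\log u|^2-\partial_t\log u\le\frac N{2t}
+\exp\Big\{-\frac{R(R-\rho)-\epsilon}{t}\Big\}.
\]
\end{thm}

Theorem \ref{main} has the following two consequences. The first sharpens
\eqref{alpha}. The second localizes the Harnack inequality
\cite[Theorem 1.3(ii)]{J}.

\begin{cor}\label{coralpha}
In the situation of Theorem \ref{main}, for every $\alpha>1$,
\[
|\nabla\log u|^2-\alpha\,\partial_t\log u\le
\max\Big\{\frac{N\alpha}{2t},\frac{N^2\alpha^2}{4(\alpha-1)R^2}\Big\}
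+\frac{C\alpha}{R^2}.
\]
\end{cor}

\begin{cor}[Local Harnack Inequality]\label{corharnack}
Let $u\ge0$ be a solution on $B(y,R)\times(0,T)$. If $d=d(x,y)<R$ and
$0<s<t<T$, then
\[
u(x,s)\le u(y,t)\,\max\Big\{\frac ts,\frac R{R-d}\Big\}^{N/2}
\exp\Big\{\frac{d^2}{4(t-s)}+\frac{C(t-s)}{R(R-d)}\Big\}.
\]
\end{cor}

Our starting point is the known fact that $t^2\Delta\log u+Nt/2$ is a
supersolution for the Doob transform of the heat operator; see \cite{AT,BG,J}
for this circle of ideas. We do not multiply it by a cut-off function. Instead
we add two terms to it. The first is a function of $t|\nabla\log u|^2+\log u$,
the quantity in Hamilton's gradient estimate \cite{Ha}, and is paid for by the
Hessian term in Bochner's inequality. The second is a barrier. An explicit
barrier gives \eqref{maineq} with a logarithmic loss. To remove the loss, we
show that near equality in the Li--Yau inequality at one point forces near
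equality in the Harnack inequality along a long geodesic. This step is in the
spirit of the excess estimates of Colding and Naber \cite{CN}.

Section 2 collects the known results that we use. Section 3 proves the estimate
with a logarithmic loss, and Section 4 constructs the better barrier. Theorem
\ref{main} and its corollaries are proved in Section 5, and Theorems \ref{opt}
and \ref{rate} in Section 6.

Unless stated otherwise, $C$ and $c$ stand for positive constants that depend
only on $N$ and may change at each occurrence. Inequalities involving gradients
are understood almost everywhere.

\section{Preliminaries}

\subsection{Local solutions}

The space $X$ is proper and geodesic, $\mu$ is doubling, and a Poincar\'e
inequality holds. Let $H_t$ be the heat flow and $k_t$ its kernel. By
\cite{JLZ}, for every $\eta\in(0,1]$,
\begin{equation}\label{gauss}
\frac{C_{N,\eta}^{-1}}{\mu(B(x,\sqrt t))}e^{-\frac{d(x,y)^2}{(4-\eta)t}}
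\le k_t(x,y)\le
\frac{C_{N,\eta}}{\mu(B(x,\sqrt t))}e^{-\frac{d(x,y)^2}{(4+\eta)t}}.
\end{equation}
For locally Lipschitz $v$, put
$|\nabla v|^*(x)=\operatorname*{ess\,lim\,sup}_{y\to x}|\nabla v|(y)$. By the
Sobolev-to-Lipschitz property, this dominates the pointwise Lipschitz constant
of $v$ at $x$.

A \emph{solution} is a local weak solution of $\partial_tu=\Delta u$. Solutions
have continuous representatives \cite{St}, and their time derivatives are again
solutions \cite{HS}. Functions with bounded Laplacian are locally Lipschitz
(\cite{JKY}; see \cite[Theorem 3.1]{J}). Hence a solution and all its time
derivatives are locally Lipschitz in space-time, and we have the interior
estimate
\begin{equation}\label{interior}
\big(\varrho^2|\partial_tu|+\varrho|\nabla u|^*\big)(x,t)\le
C\sup\{|u|:\ B(x,\varrho)\times(t-\varrho^2,t+\varrho^2)\}.
\end{equation}

For a positive solution $u$, we write
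\[
f=\log u,\qquad P=|\nabla f|^2,\qquad
L\phi=u^{-1}(\partial_t-\Delta)(u\phi)
=\partial_t\phi-\Delta\phi-2\nabla f\cdot\nabla\phi .
\]
Thus $\Delta f=\partial_tf-P$, $Lf=-P$ and $L\partial_tf=0$. The map
$t\mapsto P(\cdot,t)\in L^\infty_{\rm loc}$ is locally Lipschitz.

\subsection{Consequences of the curvature-dimension condition}

By \cite[Theorem 1.2]{ZZ} and its proof, $P\in W^{1,2}_{\rm loc}$, locally
uniformly in time. Multiplying $u$ by a good cut-off function
\cite[Lemma 4.1]{J}, we see that $f(\cdot,t)$ agrees locally with a test
function, that is, a bounded Lipschitz function in $\mathcal D(\Delta)$ whose
Laplacian is in $W^{1,2}(X)$. Hence $\nabla P=2\Hess f(\nabla f)$, and Han's
improved Bochner inequality \cite[Theorem 3.3]{Han} gives, weakly,
\[
\tfrac12\Delta P-\nabla f\cdot\nabla\Delta f\ge
\gamma:=|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{N-n}.
\]
Here $n\le N$ is the dimension of the tangent module. If $n=N$, then
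$\Delta f=\tr\Hess f$ and the last term is omitted. Equivalently,
\begin{equation}\label{bochner}
LP\le-2\gamma .
\end{equation}

We also use the Laplacian comparison $\Delta\,d(o,\cdot)^2\le2N$ from \cite{G},
and the following consequence of \cite[Theorem 1.4]{ZZ}. If $u$ is a positive
solution on $\Omega\times(0,T)$ and $\epsilon\in(0,1)$, then
\begin{equation}\label{rough}
-\Delta f\le\epsilon P+C_{N,\epsilon}\big(t^{-1}+R^{-2}\big)
\quad\text{at points $x$ with }B(x,R)\subset\Omega .
\end{equation}

\subsection{Supersolutions}

An \emph{$L$-supersolution} is a locally bounded function
$\phi\in L^2_{\rm loc}(W^{1,2}_{\rm loc})\cap C(L^2_{\rm loc})$ with $L\phi\ge0$
weakly. Minima and increasing concave functions of $L$-supersolutions are
$L$-supersolutions.

Let $U$ be a ball on whose closure $u$ is positive and continuous. We use the
minimum principle in the following form. Suppose that an $L$-supersolution
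$\phi$ on $U\times(a,b)$ is non-negative outside a fixed compact subset of $U$,
and that $u\phi_-\to0$ in $L^1$ as $t\downarrow a$. Then $\phi\ge0$, because
$\int u\phi_-\,d\mu$ is non-increasing.

Let $H^U_t$ be the Dirichlet heat flow of $U$. Its kernel satisfies
$0<k^U_t\le k_t$ and is a solution in each variable, and $H^U_t1\to1$ pointwise
in $U$ as $t\to0$. For $s>s'$, put
\[
Q_{s,s'}\psi=u(\cdot,s)^{-1}H^U_{s-s'}\big(u(\cdot,s')\psi\big).
\]
This solves $L\phi=0$ for $s>s'$. By the minimality of $H^U_t$,
\begin{equation}\label{supermean}
Q_{s,s'}\phi(\cdot,s')\le\phi(\cdot,s)
\quad\text{for every $L$-supersolution }\phi\ge0 .
\end{equation}
In particular, $Q_{s,s'}1\le1$.

\section{An a priori estimate}

Take $\epsilon=1/700$ in \eqref{rough}, and fix
$A=\max\{13N,700\,C_{N,\epsilon}\}$ and $\ell=1+\sqrt A$. We work in the
following normalized setting.

\medskip\noindent
{\bf (S)} \emph{The function $u$ is a positive solution on $B(o,2\tau+\ell)$ for
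times in a neighborhood of $[0,\tau]$, and $u(o,\tau)=1$. The point $o$ is a
Lebesgue point of $P(\cdot,\tau)$ with value $P_0$, and
$D:=\tau(1-P_0)\ge2A+2$.}

\medskip
Let $U=B(o,2\tau+1)$ and $r=d(o,\cdot)$. For a time $s\in(0,\tau)$, put
\[
\sigma=\tau-s,\qquad \kappa=\frac1s-\frac1\tau=\frac{\sigma}{s\tau},\qquad
d\nu_s=k^U_\sigma(o,\cdot)\,u(\cdot,s)\,d\mu .
\]
The values of $\sigma,\kappa$ at a time $s_i$ are denoted by
$\sigma_i,\kappa_i$. Since $\int\psi\,d\nu_s=Q_{\tau,s}\psi(o)$, we have
$\nu_s(U)\le1$. By \eqref{supermean}, $\int\phi(\cdot,s)\,d\nu_s$ is
non-decreasing in $s$ for every $L$-supersolution $\phi\ge0$. By \eqref{gauss}
and the Lebesgue point property, as $s\uparrow\tau$,
\begin{equation}\label{lebesgue}
\nu_s\rightharpoonup\delta_o,\qquad \int|P-P_0|\,d\nu_s\to0 .
\end{equation}
On $U\times(0,\tau)$, define
\begin{gather*}
F=s^2\Delta f+\frac{Ns}2,\qquad
\varphi=f+\frac N2\log\frac s\tau,\qquad
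E=\frac{r^2}{4\sigma}-\varphi,\\
\Pi=sP+\varphi-\tau P_0,\qquad W=sP+s+A,\qquad
\Theta=\frac{sW\,\Pi^2}{W^2+\Pi^2}.
\end{gather*}
Our aim is a lower bound for $F_0:=\tau^2(\partial_sf(o,\tau)-P_0)+N\tau/2$. By
\eqref{rough} and the choice of $A$ and $\ell$,
\begin{equation}\label{roughF}
F\ge-sW/700 .
\end{equation}

\begin{lem}\label{lyap}
For $0\le\lambda\le1/70$, the function $F+\lambda\Theta$ is an
$L$-supersolution.
\end{lem}

\begin{proof}
Write $\Theta=sW\vartheta(y)$, where $y=\Pi/W$ and $\vartheta(y)=y^2/(1+y^2)$.
Put $\omega=\vartheta-y\vartheta'$. Then
\[
|\omega|\le\vartheta\le1,\qquad|\vartheta'|\le\min\{1,2\sqrt\vartheta\},\qquad
\vartheta''\le2\cdot\mathbf 1_{\{|y|\le1\}} .
\]
The function $F+\lambda\Theta$ is a smooth function of $(s,f,\partial_sf,P)$.
Its derivative in $P$ is $-s^2+\lambda s^2(\vartheta'+\omega)<0$. Hence, by the
weak chain rule and \eqref{bochner}, we obtain a lower bound for
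$L(F+\lambda\Theta)$ by computing as if $LP=-2\gamma$. We do so in the rest of
this proof.

First, $LF=\mathcal B$, where
\[
\mathcal B:=2s^2\gamma+2s\Delta f+\frac N2
=2s^2\Big|\Hess f+\frac{\rm Id}{2s}\Big|^2
+\frac{2s^2}{N-n}\Big(\Delta f-\tr\Hess f+\frac{N-n}{2s}\Big)^2 .
\]
The Cauchy--Schwarz inequality and the identity
$\nabla\Pi=2s(\Hess f+{\rm Id}/2s)(\nabla f)$ give
\begin{equation}\label{CS}
(F/s)^2\le N\mathcal B/2,\qquad|\nabla\Pi|^2\le2P\mathcal B .
\end{equation}
Next,
\[
sL\Pi=\frac{2F}s-\mathcal B,\qquad
sLW=W-A-\frac N2+\frac{2F}s-\mathcal B,\qquad
\nabla W=\nabla\Pi-\nabla f .
\]
Therefore
\[
L\Theta=\Big[W\vartheta+\omega\Big(W-A-\frac N2\Big)\Big]
+(\vartheta'+\omega)\Big(\frac{2F}s-\mathcal B\Big)
-\frac{s\vartheta''}W\big|(1-y)\nabla\Pi+y\nabla f\big|^2 .
\]
Since $W\ge A$, the bracket is at least $(A-N/2)\vartheta$. By \eqref{CS}, the
second term is at least
$-6\sqrt\vartheta\,|F|/s-2\mathcal B\ge-3\mathcal B-9N\vartheta/2$. The third
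term is at least
\[
-\frac{sP}W\,(32\mathcal B+4y^2)\mathbf 1_{\{|y|\le1\}}
\ge-32\mathcal B-8\vartheta .
\]
Thus $L\Theta\ge(A-5N-8)\vartheta-35\mathcal B\ge-35\mathcal B$, and the lemma
follows.
\end{proof}

Let $\Sigma=\{r\ge2\tau,\ \Pi<W/2\}\subset U\times(0,\tau)$.

\begin{lem}\label{barrier}
Let $\Xi\ge0$ be an $L$-supersolution on $U\times(0,\tau)$. Suppose that
$\Xi\ge sW$ on $\Sigma$ and that $\int\Xi\,d\nu_s\le\Xi_0$ for all $s$. Then
$F_0\ge-\Xi_0$. If moreover $F_0\le0$, then
$\int(\Theta+|F|)\,d\nu_s\le C\,\Xi_0$ for all $s$.
\end{lem}

\begin{proof}
Put $G_i=F+i\Theta/140+\Xi$ for $i=1,2$. Both are $L$-supersolutions. Where
$\Pi\ge W/2$, we have $\Theta\ge sW/5$. So \eqref{roughF} shows that $G_1\ge0$
on $\{r\ge2\tau\}$. Also $F\to0$ uniformly as $s\to0$. The minimum principle
gives $G_2\ge G_1\ge0$ on $U\times(0,\tau)$.

Since $\Theta\le s|\Pi|$, \eqref{lebesgue} gives $\int\Theta\,d\nu_s\to0$ and
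$\int F\,d\nu_s\to F_0$ as $s\uparrow\tau$. By monotonicity,
$0\le\int G_2\,d\nu_s\le F_0+\Xi_0$ for all $s$. Finally, $\Theta\le140\,G_2$
and $|F|\le G_2+\Xi$.
\end{proof}

Define
\[
Z=e^{E/N}\kappa^{-1/2},\qquad
\widetilde E=\frac{r^2}{4(\sigma+1)}-\varphi,\qquad
\widetilde Z=e^{\widetilde E/N}\Big(\frac{s\tau}{\sigma+1}\Big)^{1/2}.
\]
By the Laplacian comparison, $uZ^N=\tau^N\sigma^{-N/2}e^{r^2/4\sigma}$ is a
supersolution of the heat equation. Hence $Z$ is an $L$-supersolution, and so is
$\widetilde Z$ for the same reason.

On $\{r\ge2\tau\}$, we have
\[
E+\Pi\ge\kappa^{-1}+D+sP,\qquad \widetilde E+\Pi\ge s-1+D+sP .
\]
Since $\kappa^{-1}\ge s$ and $D\ge2A+2$, it follows that
\begin{equation}\label{onSigma}
2E\ge\max\{\kappa^{-1},W\}+D,\qquad 2\widetilde E\ge W+D\qquad\text{on }\Sigma .
\end{equation}

\begin{prop}\label{first}
In the setting {\rm(S)}, $F_0\ge-C\tau e^{-D/2N}$.
\end{prop}

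\begin{proof}
On $\Sigma$ we have $e^{-D/2N}\widetilde Z\ge e^{W/2N}\sqrt{s/2}\ge c\,sW$,
because $s\le W$. Also
$\int\widetilde Z\,d\nu_s\le\widetilde Z(o,\tau)=\tau$. Apply Lemma
\ref{barrier} with $\Xi=Ce^{-D/2N}\widetilde Z$.
\end{proof}

The next lemma removes the normalization. We shall use it twice.

\begin{lem}\label{scaling}
Let $\beta\in\{0,1\}$, and suppose that $F_0\ge-C\tau^\beta e^{-cD}$ whenever
{\rm(S)} holds.

{\rm(i)} If $\beta=0$, then \eqref{maineq} holds at every Lebesgue point of
$P(\cdot,t)$. If $\beta=1$, it holds there with the last term replaced by
$CR^{-2}\log(2+pR)$.

{\rm(ii)} Let $V\ge0$ be a solution on $B(x,R)\times(0,T)$, and let $v\ge0$.
Then, at $(x,t)$,
\begin{equation}\label{linear}
v|\nabla V|^*-\partial_tV\le\Big(\frac{v^2}4
+\frac N2\max\Big\{\frac1t,\frac vR\Big\}
+\frac{C(1+vR)^{\beta/3}}{R^2}\Big)V .
\end{equation}

{\rm(iii)} For such $V$, let $d=d(x,z)<R$ and $0<s<t<T$. Put $v=d/(t-s)$ and
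$\delta(\sigma)=R-v\sigma$. Then
\begin{equation}\label{harn}
V(z,s)\le V(x,t)\max\Big\{\frac ts,\frac R{R-d}\Big\}^{N/2}
\exp\Big\{\frac{d^2}{4(t-s)}
+C\int_0^{t-s}\frac{(1+v\delta)^{\beta/3}}{\delta^2}\,d\sigma\Big\}.
\end{equation}
\end{lem}

\begin{proof}
(i) Moving the origin of time, we replace $t$ by $\min\{t,R/(2p)\}$. This
changes neither the maximum in \eqref{maineq} nor $\xi$. After a parabolic
rescaling, we may also assume that $R=2t$. Then $p\le1$, the maximum equals
$N/(2t)$, and $\xi=4t(1-p)$. Let $G$ be the left-hand side of \eqref{maineq}.

If $t$ is bounded in terms of $N$, then so is $\xi$, and \eqref{rough} gives
$G\le C/t^2$, which suffices. So assume that $t$ is large.

Let $q>0$ and $0<\theta\le t$ satisfy
\[
2q\theta+\ell/q\le2t,\qquad D:=\theta(q^2-p^2)>2A+2 .
\]
Restrict $u$ to times near $[t-\theta,t]$, and multiply distances by $q$. This
gives (S) with $\tau=q^2\theta$; the case $\theta=t$ is reached by letting
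$\theta\uparrow t$. Hence
\[
G\le\frac N{2\theta}+\frac{C(q^2\theta)^\beta}{(q\theta)^2}\,e^{-cD}.
\]
We make two choices. For $\theta=t$ and $q=1-\ell/t$, we have
$D\ge\xi/4-2\ell$, so
\begin{equation}\label{choice1}
G\le N/(2t)+Ct^{\beta-2}e^{-c\xi}\qquad\text{if }\xi\ge8(\ell+A+2).
\end{equation}
For $\theta=t-a-\ell$ and $q=1+a/t$, we have $D\ge a$, so
\begin{equation}\label{choice2}
G\le N/(2t)+Ct^{-2}(a+t^\beta e^{-ca})\qquad\text{if }2A+2<a\le t/2-\ell .
\end{equation}
If $\beta=0$, use \eqref{choice1} when it applies, and otherwise
\eqref{choice2} with $a=2A+3$. If $\beta=1$ and $p\le1/2$, then $\xi\ge2t$, and
\eqref{choice1} suffices. If $\beta=1$ and $p>1/2$, then $t\le pR$, and we use
\eqref{choice2} with $a=2A+3+c^{-1}\log t$.

(ii) After adding a small constant, we may assume that $V>0$. With
$p=|\nabla\log V|$,
\[
vp-\partial_t\log V=\frac{v^2}4-\Big(p-\frac v2\Big)^2+G .
\]
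In the bound from (i), estimate $e^{-c\xi}$ by $1$ and replace $p$ by $v/2$.
This costs at most $C|p-v/2|/R\le(p-v/2)^2+C/R^2$. Apply the result at Lebesgue
points $y\to x$, with radius $R-d(x,y)$.

(iii) Let $\gamma_\sigma$ be a geodesic from $x$ to $z$ with speed $v$.
Integrate \eqref{linear} along $(\gamma_\sigma,t-\sigma)$, with radius
$\delta(\sigma)$. One of the two numbers $1/(t-\sigma)$ and $v/\delta(\sigma)$
is the larger for all $\sigma$. So the integral of their maximum is
$\log\max\{t/s,R/(R-d)\}$.
\end{proof}

By Proposition \ref{first}, all three conclusions hold with $\beta=1$.

\section{Near equality in the Harnack inequality}

In this section we assume (S) and $F_0\le0$. We replace $\widetilde Z$ by a
barrier whose size at $(o,\tau)$ does not depend on $\tau$.

For each integer $j\ge D/2-1$, let $S_j$ be the time at which
$\kappa=1/(2j+2)$. Put
\[
\Xi_j(\cdot,s)=\begin{cases}\min\{1,e^{-j/N}Z(\cdot,s)\},& s\le S_j,\\
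Q_{s,S_j}\Xi_j(\cdot,S_j),& s>S_j,\end{cases}
\qquad\quad \Xi=\sum_j(2j+2)^2\,\Xi_j .
\]
Each $\Xi_j$ is an $L$-supersolution. By \eqref{supermean},
$0\le\Xi_j\le\min\{1,e^{-j/N}Z\}$ for all $s$. On a compact subinterval of
$(0,\tau)$, we have $\Xi_j=e^{-j/N}Z$ for all large $j$. Hence $\Xi$ is an
$L$-supersolution too. Keeping only the term $j=\lfloor E\rfloor$, we see that
\begin{equation}\label{Xilow}
\Xi\ge4E^2\min\{1,\kappa^{-1/2}\}\qquad\text{wherever }
2E\ge\max\{\kappa^{-1},D\}.
\end{equation}
On $\Sigma$, \eqref{onSigma} gives $s\le W\le2E$, and so
$sW\le4E^2\min\{1,s\}\le\Xi$. Thus Lemma \ref{barrier} applies with
\[
\Xi_0=\sum_{j\ge D/2-1}(2j+2)^2b_j,\qquad b_j:=\Xi_j(o,\tau)\in[0,1].
\]
Writing $M=1+\Xi_0$ and $\mathcal E=1+\Theta+|F|$, we obtain
\begin{equation}\label{M}
F_0\ge-\Xi_0,\qquad\int\mathcal E\,d\nu_s\le CM\quad\text{for all }s.
\end{equation}
Lemma \ref{tail} below shows that $M$ is finite.

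The function $E$ is the defect in the sharp Harnack inequality between
$(\cdot,s)$ and $(o,\tau)$. We shall estimate $b_j$ by using points at which
this defect is small. Put
\[
g=\frac{\varphi-\sigma P_0}s,\qquad J=\max\{E,g^2\},\qquad
m(\kappa)=\min_{\overline U}J(\cdot,s).
\]
Evaluating $J$ at $o$ gives
\begin{equation}\label{trivial}
m(\kappa)=O(\kappa)\quad\text{as }\kappa\to0,
\end{equation}
with a constant that depends on $u$ and $\tau$.

If $\kappa\le\kappa_*:=1/(2A)$, then $s\ge A$. For such $s$, the inequality
$r\le\sigma+r^2/(4\sigma)=\sigma+\sigma P_0+E+sg$ shows that
\begin{equation}\label{inside}
2\tau-r\ge2s(1-\sqrt a)\ge s\qquad\text{wherever }J\le a\le1/4 .
\end{equation}

\begin{lem}\label{transfer}
Suppose that $\kappa_1\le\kappa_*$, $\kappa_1<\kappa_2$ and
$J(z,s_1)\le a\le1/4$. Let $\phi\ge0$ solve $L\phi=0$ in $U$ for times in a
neighborhood of $(s_2,\tau]$. Then
\[
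\phi(o,\tau)\ge\Big(1-\frac{\kappa_1}{\kappa_2}\Big)^{N/2}
\exp\{-C\sqrt a-C\kappa_1^{1/3}\}\,\phi(z,s_1).
\]
\end{lem}

\begin{proof}
Apply \eqref{harn} to $V=u\phi$, with $\beta=1$, $R=2\tau$ and time origin
$s_2$. By \eqref{inside},
\[
\max\Big\{\frac{\tau-s_2}{s_1-s_2},\frac{2\tau}{2\tau-r(z)}\Big\}
\le\frac\tau{s_1}\Big(1-\frac{\kappa_1}{\kappa_2}\Big)^{-1}(1-\sqrt a)^{-1}.
\]
The inequality $\delta(\sigma)\ge\tau-\sigma$ holds at both ends of
$[0,\sigma_1]$, hence throughout. By H\"older's inequality, the integral in
\eqref{harn} is at most
\[
\int\delta^{-2}+\Big(\int v\delta^{-2}\Big)^{1/3}
\Big(\int\delta^{-3/2}\Big)^{2/3}\le\kappa_1+2\kappa_1^{1/3}.
\]
Finally,
$(\tau/s_1)^{N/2}e^{r(z)^2/4\sigma_1}/u(z,s_1)=e^{E(z,s_1)}\le e^a$.
\end{proof}

\begin{lem}\label{tail}
We have $b_j\le C\big(m(e^{-j/N})^{1/2}+e^{-j/3N}\big)$. In particular,
$M<\infty$.
\end{lem}

\begin{proof}
Put $\kappa_1=e^{-j/N}$ and $a=m(\kappa_1)$. Since $b_j\le1$, we may assume that
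$a\le1/4$ and that $j$ is large in terms of $N$. Let $z$ minimize
$J(\cdot,s_1)$. Then
\[
\Xi_j(z,s_1)\le e^{-j/N}Z(z,s_1)\le2e^{-j/2N}.
\]
Lemma \ref{transfer}, applied to $1-\Xi_j$ with $s_2=S_j$, gives
\[
1-b_j\ge\big(1-(2j+2)\kappa_1\big)^{N/2}
\exp\{-C\sqrt a-C\kappa_1^{1/3}\}\,(1-2e^{-j/2N}).
\]
This proves the estimate. Together with \eqref{trivial}, it gives $M<\infty$.
\end{proof}

It remains to bound $m$ in terms of $M$. Let
$\mathcal T=\partial_s-2\nabla f\cdot\nabla$. Direct computation, using
$|\nabla r|\le1$ for the last inequality, gives $\Pi=s(P-P_0+g)$ and
\begin{equation}\label{identities}
Lg=\frac{N/2-\Pi}{s^2},\quad |\nabla g|^2=\frac P{s^2},\quad
\mathcal Tg=\frac F{s^3}-\frac\Pi{s^2},\quad
\mathcal TE\ge|\nabla E|^2-\frac F{s^2}.
\end{equation}
Suppose that $|g|\le1$ and $s\ge A$. Then $|\Pi-sP|\le2s$, so that $|\Pi|\le2W$
and $W\le|\Pi|+4s$. Hence $\Theta\ge\Pi^2/(5|\Pi|+20)$, and therefore
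\begin{equation}\label{smallg}
|\Pi|\le1+25\Theta,\qquad P\le2+|\Pi|/s
\qquad\text{if }|g|\le1\text{ and }\kappa\le\kappa_* .
\end{equation}

\begin{lem}\label{mass}
If $\kappa_2\le\kappa_*$ and $0<a\le1$, then
$\nu_{s_2}\{g^2\le a\}\ge1-CM\kappa_2/a$.
\end{lem}

\begin{proof}
Let $\Psi=(1-g^2-\kappa_2\Xi)_+$ on $U\times[s_2,\tau)$. If $r\ge2\tau$ and
$|g|\le1$, then
\[
E=\frac{r^2}{4\sigma}-\sigma P_0-sg\ge\kappa^{-1}+\sigma(1-P_0)
\ge\max\{\kappa^{-1},D\},
\]
and so $\kappa_2\Xi\ge1$ by \eqref{Xilow}. Thus $\Psi=0$ on $\{r\ge2\tau\}$.

By \eqref{identities}, \eqref{smallg} and Kato's inequality,
$L\Psi\le C\mathcal E/s^2$. Testing against the density of $\nu_s$ and using
\eqref{M}, we get, for $s_2<s<\tau$,
\[
\int\Psi\,d\nu_{s_2}\ge\int\Psi\,d\nu_s-CM\kappa_2
\ge\int(1-g^2)\,d\nu_s-CM\kappa_2 .
\]
Letting $s\uparrow\tau$ gives $\int(1-g^2)_+\,d\nu_{s_2}\ge1-CM\kappa_2$. The
left-hand side is at most $1-a\big(1-\nu_{s_2}\{g^2\le a\}\big)$.
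\end{proof}

\begin{lem}\label{transport}
Let $0<a\le1/4$ and $I(s)=\int(a-J)_+\,d\nu_s$. If
$\kappa_2\le\kappa_3\le\min\{2\kappa_2,\kappa_*\}$, then
\[
I(s_3)\ge cI(s_2)-CM\kappa_3 .
\]
\end{lem}

\begin{proof}
The function $\Phi=(a-J)_+$ is Lipschitz on $U\times[s_3,s_2]$. By
\eqref{inside}, it is supported in $\{r\le2\tau-s\}$. Put
$k=k^U_\sigma(o,\cdot)$ and $h=ku$. Then
$\partial_sh=\operatorname{div}(2h\nabla f)-\Delta h$, so
\[
I'(s)=\int\mathcal T\Phi\,d\nu_s-\int\Phi\,\Delta h\,d\mu .
\]
By \eqref{identities} and \eqref{smallg}, $\mathcal T\Phi\le C\mathcal E/s^2$.

Where $\Phi>0$, apply Lemma \ref{scaling}(i) with $\beta=1$ to the positive
solution $k$, at time $\sigma$ and with radius $s$. This gives
\[
\Delta\log k\ge-\frac N{2\sigma}-\frac{C|\nabla\log k|}s-\frac C{s^2}.
\]
We have $|\nabla\log k|\le|\nabla\log h|+\sqrt P$ and
$\Delta f=F/s^2-N/(2s)$. Using \eqref{smallg} once more, we obtain
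\[
\frac{\Delta h}h=\Delta\log k+\Delta f+|\nabla\log h|^2
\ge-C_1\Big(\frac1\sigma+\frac1s\Big)-\frac{C\mathcal E}{s^2},
\]
with $C_1=C_1(N)$. By \eqref{M},
\[
I'\le C_1\Big(\frac1\sigma+\frac1s\Big)I+\frac{CM}{s^2}.
\]
Since $(\log\kappa)'=-1/\sigma-1/s$, this says that
$(\kappa^{C_1}I)'\le CM\kappa^{C_1}/s^2$. Integrate over $[s_3,s_2]$.
\end{proof}

\begin{prop}\label{defect}
There is $c_0=c_0(N)>0$ such that $m(\kappa)\le C(M\kappa)^{2/(N+4)}$ whenever
$M\kappa\le c_0$.
\end{prop}

\begin{proof}
Let $2\kappa_1\le\kappa_*$, and let $\eta>0$ satisfy
$m(\kappa_1)+(N+1)\eta\le1/4$. Put
\[
\kappa_2=(1+\eta)\kappa_1,\qquad \kappa_3=2\kappa_1,\qquad
a'=m(\kappa_1)+N\eta .
\]
Let $z$ minimize $J(\cdot,s_1)$, and let
$\phi(\cdot,s)=Q_{s,s_2}\mathbf 1_{\{E(\cdot,s_2)>a'\}}$, so that
$0\le\phi\le1$. At time $s_2$ the indicator is at most
$e^{-a'/N}\kappa_2^{1/2}Z$. Hence \eqref{supermean} gives
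\[
\phi(z,s_1)\le e^{-a'/N}\kappa_2^{1/2}Z(z,s_1)\le e^{-\eta}\sqrt{1+\eta}
\le1-\eta/4 .
\]
Lemma \ref{transfer}, applied to $1-\phi$, yields
$\nu_{s_2}\{E>a'\}\le1-c\eta^{N/2+1}$. Together with Lemma \ref{mass}, this
gives
\[
\nu_{s_2}\{J\le a'\}\ge c\eta^{N/2+1}-CM\kappa_1/\eta .
\]
Now take $a=a'+\eta$ in Lemma \ref{transport}. Since
$I(s_2)\ge\eta\,\nu_{s_2}\{J\le a'\}$, we find that
\[
I(s_3)\ge c\eta^{N/2+2}-CM\kappa_1 .
\]
The right-hand side is positive for $\eta=(C_2M\kappa_1)^{2/(N+4)}$, if
$C_2=C_2(N)$ is large. In that case $J(\cdot,s_3)<a$ somewhere. We have shown
that
\[
m(2\kappa_1)\le m(\kappa_1)+(N+1)(C_2M\kappa_1)^{2/(N+4)},
\]
provided that $2\kappa_1\le\kappa_*$ and the right-hand side is at most $1/4$.

Apply this successively with $\kappa_1=2^{-i}\kappa,\dots,\kappa/2$. The
increments sum to at most $C(M\kappa)^{2/(N+4)}$. By \eqref{trivial}, the
provisos hold at every step if $c_0$ is small and $i$ is large. Let
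$i\to\infty$.
\end{proof}

\section{The local Li--Yau and Harnack inequalities}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{scaling}, it suffices to prove that $F_0\ge-Ce^{-cD}$ in the
setting (S). We may assume that $F_0\le0$. Lemma \ref{tail} and Proposition
\ref{defect} give
\[
b_j\le C\big(Me^{-j/N}\big)^{1/(N+4)} .
\]
(If $Me^{-j/N}>c_0$, this follows from $b_j\le1$.) Summing over $j\ge D/2-1$, we
obtain
\[
M-1=\Xi_0\le CM^{1/(N+4)}e^{-cD}.
\]
Since $M$ is finite, this forces $M\le C$. Hence $\Xi_0\le Ce^{-cD}$, and
\eqref{M} completes the proof.
\end{proof}

In particular, \eqref{linear} and \eqref{harn} hold with $\beta=0$.

\begin{proof}[Proof of Corollaries \ref{coralpha} and \ref{corharnack}]
For the first, multiply \eqref{maineq} by $\alpha$, subtract $(\alpha-1)p^2$,
and use
\[
\frac{N\alpha p}R-(\alpha-1)p^2\le\frac{N^2\alpha^2}{4(\alpha-1)R^2}.
\]
The second is \eqref{harn} with $\beta=0$, because
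$\int_0^{t-s}\delta^{-2}\,d\sigma=(t-s)/(R(R-d))$.
\end{proof}

\section{Optimality and small time behavior}

\begin{proof}[Proof of Theorem \ref{opt}]
Fix $t,R,p$. In each example below, $\theta$ denotes the time elapsed since a
source is switched on. When we evaluate at some $\theta<t$, the source lies
outside $\Omega$, and we extend the solution by zero to earlier times. Adding a
small constant makes it positive. Since $\Gamma$ is continuous, this is
harmless, and it is enough to compute at a single point.

On $([0,\infty),y^{N-1}dy)$, take $u=\theta^{-N/2}e^{-y^2/4\theta}$. At
$\theta=\min\{t,R/(2p)\}$ and $y=2\theta p$, we have $|\nabla\log u|=p$ and
$-\Delta\log u=N/(2\theta)$. This proves the first assertion.

For $N\ge2$, let $X=\rr\times([0,\infty),y^{N-2}dy)$, with coordinates
$(x_1,y)$. For $N=1$, let $X=\rr$ and $y=0$. On $\Omega=\{x_1>0\}$, consider
the multiple of the Dirichlet heat kernel (compare \cite{Hu})
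\[
u=\theta^{-N/2}\exp\Big\{-\frac{x_1^2+y^2+b^2}{4\theta}\Big\}\,
\frac{\sinh(bx_1/2\theta)}b,\qquad b\ge0,
\]
where $b=0$ is understood as a limit. At $(R,0)$, with $\zeta=bR/(2\theta)$,
\[
|\nabla\log u|=\Big|\frac R{2\theta}-\frac{\zeta\coth\zeta}R\Big|,\qquad
-\Delta\log u=\frac N{2\theta}+\frac{\zeta^2}{R^2\sinh^2\zeta}
\ge\frac N{2\theta}+\frac{e^{-2\zeta}}{R^2}.
\]
If $\xi\ge2$, take $\theta=t$, and choose $b$ so that $2\zeta\coth\zeta=\xi$. If
$\xi<2$, take $b=0$, and define $\theta<t$ by $R/(2\theta)=p+1/R$. In both
cases $|\nabla\log u|=p$, $2\zeta\le\xi$, and
$N/(2\theta)\ge\max\{N/(2t),Np/R\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By scaling, assume that $R=1$. Let $x$ be a Lebesgue point of $P(\cdot,t)$. By
moving the origin of time slightly and passing to the limit, we may assume that
$u$ is also a solution near time $0$. Fix
\[
\rho<\rho'<R'<1,\qquad 0<b<R'-\rho',\qquad \eta>0 .
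\]
In this proof, constants may depend on these parameters, and $t$ is small.

Put $U=B(x,R')$ and $\psi=u(\cdot,0)\mathbf 1_{B(x,\rho')}$. On $U$, write
$u=u_1+u_2-w$, where
\[
u_1=H_s\psi,\qquad u_2=u-H^U_s\psi,\qquad w=H_s\psi-H_s^U\psi
\]
are non-negative solutions. With $p$ fixed, the functional
\[
\mathcal A(V)=\Big(\partial_tV-2p|\nabla V|^*
+\Big(p^2+\frac N{2t}\Big)V\Big)(x,t)
\]
is superadditive. Moreover,
$\mathcal A(u)\le u\,\big(N/(2t)+\partial_t\log u-p^2\big)$ at $(x,t)$.

We use \eqref{linear} with $\beta=0$ and $v=2p\le\rho/t$. Letting the radius
tend to infinity gives $\mathcal A(u_1)\ge0$. The function $u_2$ has zero
initial values on $B(x,\rho')$, so it extends by zero to a solution on this ball
for all negative times. For small $t$,
\[
\frac{N\rho}{2\rho't}+\frac C{\rho'^2}\le\frac N{2t},
\]
so \eqref{linear} also gives $\mathcal A(u_2)\ge0$. By \eqref{interior},
\begin{equation}\label{Au}
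\mathcal A(u)\ge\mathcal A(-w)\ge-Ct^{-2}\sup_{\mathcal C}w,\qquad
\mathcal C=B(x,t)\times(t-t^2,t+t^2).
\end{equation}

Let $a=\mu(B(x,1))^{-1}\int\psi\,d\mu$. By \eqref{gauss} and doubling,
\[
u_1(x,t)\ge ca\,e^{-(\rho'^2+\eta)/4t}.
\]
For the same reason, if $s\le1$ and $d(x,\cdot)$ is close to $R'$, then
\[
w\le u_1\le Ca\,e^{-b^2/4s}\le Ca\,e^{\lambda^2s-\lambda b}
\qquad\text{for every }\lambda>0.
\]
The function $\hat r=(d(x,\cdot)^2+\eta^2)^{1/2}$ satisfies
$|\nabla\hat r|\le1$ and $\Delta\hat r\le N/\eta$. Since $w$ vanishes initially,
the minimum principle gives
\[
w\le Ca\exp\{\lambda(\hat r-R'-b)+(\lambda^2+N\lambda/\eta)s\}
\qquad\text{on }U\times(0,1).
\]
Choosing $\lambda=(R'+b)/(2t)$, we find that
\[
\sup_{\mathcal C}w\le Ce^{-\Lambda/t}u_1(x,t),\qquad
\Lambda=\frac{(R'+b)^2-\rho'^2-5\eta}4 .
\]
The parameters can be chosen so that $\Lambda$ is arbitrarily close to
$((2-\rho)^2-\rho^2)/4=1-\rho$. For small $t$, we then have
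$u\ge u_1-w\ge u_1/2$ at $(x,t)$, and \eqref{Au} gives
\[
p^2-\partial_t\log u\le\frac N{2t}+Ct^{-2}e^{-\Lambda/t}
\le\frac N{2t}+e^{-(1-\rho-\epsilon)/t}.\qedhere
\]
\end{proof}

\end{document}
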